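\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\len{\operatorname{len}}

\begin{document}
\title[Compact center foliations]{Compact center foliations without \\ dynamical coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial hyperbolicity, compact foliation, dynamical coherence}
\subjclass[2020]{37D30, 57R30}

\begin{abstract}
Let $f$ be a partially hyperbolic $C^1$ diffeomorphism of a closed manifold which preserves a center foliation with all leaves compact.
C.~Pugh asked whether the volume of these leaves must be bounded.
We show that it is always bounded on the chain recurrent set, which answers the question for transitive and for volume preserving diffeomorphisms.
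We also give a positive answer for absolutely partially hyperbolic diffeomorphisms and for one-dimensional center.
In these cases dynamical coherence is a conclusion and not an assumption.
The same proof covers all dynamically coherent diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $M$ be a closed Riemannian manifold and $f:M\to M$ be a \emph{partially hyperbolic} $C^1$ diffeomorphism.
Thus there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles and an integer $N\geq1$ such that
\begin{equation}\label{e:ph}
|Df^Nv^s|<\min\{1,|Df^Nv^c|\},\qquad \max\{1,|Df^Nv^c|\}<|Df^Nv^u|
\end{equation}
for all unit vectors $v^\sigma\in E^\sigma$ attached to the same point.
If \eqref{e:ph} also holds for vectors attached to different points, then $f$ is \emph{absolutely} partially hyperbolic.
The bundles $E^s$ and $E^u$ are tangent to invariant foliations $W^s$ and $W^u$, see \cite{HPS}.

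Throughout the paper $W^c$ is a \emph{compact center foliation}, that is, an $f$-invariant continuous foliation whose leaves are compact $C^1$ submanifolds tangent to $E^c$.
The leaf through $x$ is denoted by $L_x$.
We call $W^c$ \emph{uniformly compact} if the volume of its leaves is bounded.
By \cite{Ep76} this is equivalent to finiteness of all holonomy groups.

A compact foliation of a closed manifold need not be uniformly compact, as was shown by D.~Sullivan \cite{Su} and by D.~B.~A.~Epstein and E.~Vogt \cite{EV}.
C.~Pugh asked the following question, see \cite{HHU,Go,DM}: \emph{is every compact center foliation uniformly compact?}
A positive answer is stated as a conjecture in \cite{BB}.

Say that $f$ is \emph{dynamically coherent} if there are invariant foliations tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, the first subfoliated by $W^s$ and $W^c$ and the second by $W^c$ and $W^u$.
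Earlier work mostly assumes this property or unique integrability of $E^c$.
A.~Gogolev \cite{Go} treated, among other cases, $\dim E^c=1$ with $\dim E^s,\dim E^u\leq2$.
For coherent diffeomorphisms P.~Carrasco reduced the question to periodic leaves \cite{Ca1} and gave a positive answer for foliations by circles \cite{Ca2}.
V.~De~Martino and S.~Martinchich \cite{DM} settled the coherent case with $\dim E^u=1$.
In the opposite direction, D.~Bohnet and C.~Bonatti \cite{BB} proved that uniform compactness implies coherence.

The aim of this paper is to remove the assumption of coherence together with the restrictions on dimensions.
We prove that \emph{the volume of the leaves is always bounded on the chain recurrent set} (Theorem~\ref{t:cr}).
We also prove that \emph{$W^c$ is uniformly compact if $f$ is absolutely partially hyperbolic, or $\dim E^c=1$, or every point is chain recurrent, or $f$ is dynamically coherent} (Theorem~\ref{t:main}).

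\begin{remark}\label{r:open}
Pugh's question remains open for diffeomorphisms satisfying none of these four assumptions.
For them we have not been able to verify the condition of Definition~\ref{d:drift}.
\end{remark}

\begin{remark}\label{r:method}
Parts of the proof resemble S.~Maksymenko's study of shift maps \cite{Ma}.
There an orbit preserving map of a flow $\mathbf F$ is written as $x\mapsto\mathbf F(x,\alpha(x))$.
The shift function $\alpha$ exists locally, is determined by one of its values, and is continued along deformations.
The main point is to show that near the singular set this continuation cannot move far enough to change its branch, and the branches are controlled by Newman's theorem.

Here \emph{ladders} are analogous to shift functions, the set near which the volume is unbounded to the singular set, and the iterates of $f$ to the deformation.
For circle leaves a ladder is in fact a real-valued shift function along the leaf on which it ends.
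Lemma~\ref{l:ladder} corresponds to the existence theorem of \cite[\S4]{Ma}, and Newman's theorem enters in Lemma~\ref{l:newman}.

We use a form of Epstein's hierarchy of bad sets \cite{Ep72}, and projections of center paths along strong leaves as in \cite{BB,Ca1}.
The comparison of growth rates in Lemma~\ref{l:growth} is in the spirit of M.~Brin \cite{Br}.
\end{remark}

\subsection{Structure of the paper}
In \S\ref{s:prelim} we collect facts about compact foliations, and in \S\ref{s:ladders} we introduce ladders.
In \S\ref{s:main} we state the main results and reduce them to the absence of drift (Theorem~\ref{t:crit}).
This condition is verified in \S\ref{s:drift}.
Finally, in \S\ref{s:cr} we decompose the chain recurrent set and complete the proofs.

\section{Preliminaries}\label{s:prelim}
\subsection{Conventions}
Replacing $f$ by a power changes neither our assumptions and conclusions nor the chain recurrent set.
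So we assume that $N=1$ in \eqref{e:ph} and
$$\|Df|_{E^s}\|\leq\tfrac14,\qquad \nu:=\|Df^{-1}|_{E^u}\|\leq\tfrac14,\qquad \|Df^{\pm1}\|\leq K,$$
where the norms are maximized over $M$.

Let $d^\sigma$ be the distance in the leaves of $W^\sigma$ and $W^\sigma_h(x)$ be the closed ball of radius $h$.
For a set $A$ we write $W^\sigma_h(A)$ and $W^\sigma(A)$ for the unions of balls and of leaves through its points.
The words \emph{leaf} and \emph{saturated} refer to $W^c$ unless stated otherwise.
A \emph{center path} is a continuous path in a leaf, usually defined on $[0,1]$.
It is \emph{immersed} if it is $C^1$ with non-vanishing derivative.
We use the following standard facts.
\begin{enumerate}
\item[(F1)] For $\sigma=s,u$ and $h>0$ the set $\{(x,y):d^\sigma(x,y)\leq h\}$ is compact, and $d^\sigma$ is continuous on it.
\item[(F2)] A uniform limit of center paths is a center path. If $\beta$ is a center path and $x_k\to\beta(0)$, then $\beta$ is a uniform limit of center paths starting at $x_k$. In particular, closures of saturated sets are saturated and saturations of open sets are open.
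\item[(F3)] For a family of leaves the following are simultaneously bounded or unbounded: the volumes, the intrinsic diameters, and the numbers of center balls of a fixed radius needed to cover a leaf.
\end{enumerate}

\subsection{Regular sets}
Let $Z$ be a compact saturated set.
Call $Z$ \emph{regular at $x\in Z$} if $x_k\to x$ in $Z$ implies $L_{x_k}\to L_x$ in the Hausdorff metric, and \emph{regular} if this holds at each of its points.
By (F2) it suffices to check that $L_{x_k}$ eventually lies in any given neighbourhood of $L_x$.
Call $x$ \emph{good in $Z$} if the leaves through the points of $Z$ near $x$ have bounded volume.
A \emph{lamination} is a compact $f$-invariant saturated set.

\begin{lemma}\label{l:good}
The good points form an open, dense and saturated subset of $Z$, which is invariant if $Z$ is.
The set $Z$ is regular at every good point.
\end{lemma}
\begin{proof}
By (F2) and the Arzel\`a--Ascoli theorem, the set of points whose leaves have intrinsic diameter at most $j$ is closed.
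So density follows from (F3) and Baire's theorem.
Openness and invariance are clear, and saturation follows from (F2).
If $x$ is good and $x_k\to x$ in $Z$, then all points of $L_{x_k}$ are joined to $x_k$ by center paths of bounded length.
Their limits are paths in $L_x$.
\end{proof}

Let $\Lambda$ be a non-empty regular compact saturated set.
For a leaf $L$ put
$$\rho(L)=\inf_{a\in\Lambda}\ \max_{x\in L}\ d(x,L_a).$$
Thus $\rho(L)$ is small when $L$ lies in a thin tube around a \emph{single} leaf of $\Lambda$.

\begin{lemma}\label{l:tube}
{\rm(1)} If $x_k\to a$ and $\rho(L_{x_k})\to0$, then $a\in\Lambda$ and $L_{x_k}\to L_a$.

{\rm(2)} For every $\eta>0$ there is $\delta>0$ with the following property.
Let $\rho(L),\rho(L')\leq\delta$, let $\beta$ be a path in $L$, and let $x'\in L'$ satisfy $d(\beta(t_0),x')\leq\delta$.
Then there is a path $\beta'$ in $L'$ with $\beta'(t_0)=x'$ and $d(\beta(t),\beta'(t))\leq\eta$ for all $t$.
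\end{lemma}
\begin{proof}
(1) There are $a_k\in\Lambda$ such that $d(a_k,x_k)\to0$ and $L_{x_k}$ lies within $o(1)$ of $L_{a_k}$.
Then $a_k\to a$, and $L_{a_k}\to L_a$ by regularity.

(2) Suppose there are counterexamples $L_k,L'_k,\beta_k,t_k,x'_k$ with $\delta\to0$.
By (1) we may assume that $\beta_k(t_k)$ and $x'_k$ tend to some $a\in\Lambda$ and that $L_k,L'_k\to L_a$.
Let $\pi$ be the projection of a $C^1$ tubular neighbourhood of $L_a$.
For large $k$ the map $\pi:L'_k\to L_a$ is a local diffeomorphism of closed manifolds, hence a covering.
Move $\pi\circ\beta_k$ by a homeomorphism of $L_a$ which is $o(1)$-close to the identity and sends $\pi\beta_k(t_k)$ to $\pi(x'_k)$.
The lift of this path through $x'_k$ is $o(1)$-close to $\beta_k$, a contradiction.
\end{proof}

\subsection{Bridges}
A \emph{bridge} from $x$ to $a$ is a triple $(x,w,a)$ with $w\in W^u(x)$ and $a\in W^s(w)$.
Its \emph{legs} are $u=d^u(x,w)$ and $s=d^s(w,a)$, and its \emph{size} is $\max\{u,s\}$.

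By \cite[Th.~6.1]{HPS}, the local stable manifolds through a small center ball form a $C^1$ disc tangent to $E^s\oplus E^c$.
No coherence is needed for this.
By transversality there are constants $r>0$ and $C\geq1$ such that the following holds.
\begin{enumerate}
\item[(F4)] If $d(x,y)\leq10r$, there is exactly one bridge $B(x,y)$ from $x$ which has size at most $10Cr$ and ends in $W^c_{10Cr}(y)$.
It has size at most $Cd(x,y)$, ends in $W^c_{Cd(x,y)}(y)$, and depends continuously on $(x,y)$.
\end{enumerate}
We choose the constants so that (F4) also holds for $f^{-1}$, that is, with $s$ and $u$ interchanged.
The middle point of the bridge for $f^{-1}$ is denoted by $[x,y]$.
So $[x,y]\in W^s_h(x)\cap W^u_h(L_y)$, where $h=Cd(x,y)$.

\section{Ladders}\label{s:ladders}
\subsection{Existence and uniqueness}
A \emph{ladder} over a center path $\beta$ is a continuous family of bridges $(\beta(t),w(t),\alpha(t))$ of bounded size whose \emph{end} $\alpha$ is a center path.
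The path $w$ need not be a center path.
The legs $u(t)$ and $s(t)$ are continuous by (F1), and the size of the ladder is their maximum.

The map $f$ sends ladders to ladders.
It multiplies $u$ by a factor in $[4,K]$ and divides $s$ by a factor in $[4,K]$.
If $\gamma$ is a center path with $d(\beta(t),\gamma(t))\leq10r$ for all $t$, then $B(\beta(t),\gamma(t))$ is a ladder over $\beta$.

\begin{lemma}\label{l:ladder}
{\rm(1)} Two ladders over $\beta$ with a common bridge at some parameter coincide, provided one of them has size at most $4r$.

{\rm(2)} Let $0<\eps\leq r$. A bridge from $\beta(0)$ of size less than $\eps$ extends to a ladder of size at most $\eps$, either over all of $\beta$ or over an initial piece at whose end the size equals $\eps$.
\end{lemma}
\begin{proof}
If the size at $t_0$ is at most $4r$, then by (F4) the ladder equals $B(\beta(t),\alpha(t_0))$ for $t$ near $t_0$.
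Hence the set of parameters at which the ladders in (1) agree is open and closed.
The same formula continues a ladder over an interval whose length depends only on the modulus of continuity of $\beta$. This gives (2).
\end{proof}

\subsection{Ladders near a regular lamination}
Fix a non-empty regular lamination $\Lambda$.
For $\delta\leq r$ let $N_\delta$ be the set of points from which there is a bridge of size at most $\delta$ ending in $\Lambda$.
This is a compact set lying between the $\delta/C$- and the $2\delta$-neighbourhood of $\Lambda$.
Call a center path \emph{$\eps$-thin} if it carries a ladder of size at most $\eps$ ending in $\Lambda$.

\begin{lemma}\label{l:comp}
For $\eta\in(0,r]$ there is $\phi(\eta)\in(0,\eta/2]$ with the following properties.
Let $\beta$ be a center path and $b$ be a bridge of size at most $\phi(\eta)$ from $\beta(t_0)$ to $\Lambda$.

{\rm(1)} Suppose $\beta$ carries a ladder of size at most $2r$ which ends in $\Lambda$ and has size at most $\phi(\eta)$ at $t_0$.
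Then $b$ extends to a ladder over $\beta$ whose legs differ from those of the given one by at most $\eta/2$.

{\rm(2)} If $\beta$ is $\phi(\eta)$-thin, then $b$ extends to exactly one ladder over $\beta$, and this ladder has size at most $\eta$.

{\rm(3)} If $\rho(L)$ is small enough, then all paths in $L$ are $\phi(\eta)$-thin.
\end{lemma}
\begin{proof}
(1) The given ladder is $B(\beta(t),\alpha(t))$, where $\alpha$ is its end, and $b$ ends within $4\phi(\eta)$ of $\alpha(t_0)$.
If $\phi(\eta)$ is small, Lemma~\ref{l:tube} gives a path $\alpha'$ in $\Lambda$, as close to $\alpha$ as we wish, such that $b$ ends at $\alpha'(t_0)$.
Take the ladder $B(\beta(t),\alpha'(t))$ and use the uniform continuity of the legs of $B$.

Statement (2) follows from (1) and Lemma~\ref{l:ladder}.
For (3) apply Lemma~\ref{l:tube} with $L'\subset\Lambda$.
\end{proof}

\subsection{Escapes}
Let $0<\delta<\eps\leq r$.
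A center path is a \emph{$u$-escape} of type $(\eps,\delta)$ if it carries a ladder of size at most $\eps$, ending in $\Lambda$, whose initial size is at most $\delta$ and for which $u(1)=\eps$.
Replacing the last condition by $s(1)=\eps$ we get an \emph{$s$-escape}.

\begin{lemma}\label{l:persist}
Let $K\delta\leq\phi(\eps)$, and consider escapes of type $(\eps,\delta)$.

{\rm(1)} Suppose $\beta(0)\in N_\delta$ and $\beta$ carries a ladder ending in $\Lambda$ with initial size at most $\phi(\eps)$, $s\leq\eps/2$, and $\max u\geq2\eps$.
Then an initial piece of $\beta$ is a $u$-escape.

{\rm(2)} If $\beta$ is a $u$-escape and $f\beta(0)\in N_\delta$, then an initial piece of $f\beta$ is a $u$-escape.
The same holds for $s$-escapes and $f^{-1}$.
\end{lemma}
\begin{proof}
(1) Cut the ladder when $u$ first reaches $2\eps$.
By Lemma~\ref{l:comp}(1), a bridge of size at most $\delta$ from $\beta(0)$ to $\Lambda$ extends to a ladder with $s\leq\eps$ whose last $u$-leg is at least $3\eps/2$.
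Cut this ladder when $u$ first reaches $\eps$.

(2) The image of the escaping ladder satisfies the assumptions of (1).
For $s$-escapes use (1) with the legs interchanged; its proof is the same.
\end{proof}

\begin{lemma}\label{l:window}
For every $\eps\in(0,r]$ there is $\delta>0$ with the following property.
Let $L$ be a leaf and $p\leq0\leq q$.
If $f^jL\subset N_\delta$ for $p\leq j\leq q$ and $\rho(f^pL),\rho(f^qL)\leq\delta$, then $\rho(L)\leq2\eps$.
\end{lemma}
\begin{proof}
For small $\delta$, statements (2) and (3) of Lemma~\ref{l:comp} with $\eta=\eps/2$ show that $f^pL$ and $f^qL$ contain no escapes of type $(\eps,\delta)$.
By Lemma~\ref{l:persist} neither does $L$.
Take a bridge of size at most $\delta$ from $x\in L$ to $a\in\Lambda$.
By Lemma~\ref{l:ladder} it extends with size at most $\eps$ over every center path from $x$.
So $L$ lies within $2\eps$ of $L_a$.
\end{proof}

\section{Main results}\label{s:main}
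\begin{theorem}\label{t:cr}
Let $f$ be a partially hyperbolic $C^1$ diffeomorphism of a closed manifold with a compact center foliation $W^c$.
Then the leaves meeting the chain recurrent set of $f$ have bounded volume.
\end{theorem}

\begin{theorem}\label{t:main}
For $f$ as in Theorem~\ref{t:cr}, the foliation $W^c$ is uniformly compact in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $f$ is absolutely partially hyperbolic;
\item[\rm(b)] $\dim E^c=1$;
\item[\rm(c)] every point is chain recurrent, e.g.\ $f$ is transitive or preserves volume;
\item[\rm(d)] $f$ is dynamically coherent.
\end{enumerate}
\end{theorem}

By \cite{BB}, uniform compactness of $W^c$ implies that $f$ is dynamically coherent and $W^c$ is plaque expansive. So we obtain:

\begin{corollary}
In cases {\rm(a)--(c)} the diffeomorphism $f$ is dynamically coherent and $W^c$ is plaque expansive.
In general, $W^c$ is uniformly compact if and only if $f$ is dynamically coherent.
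\end{corollary}

Both theorems will be deduced in \S\ref{s:cr} from the following criterion.

\begin{definition}\label{d:drift}
Say that $f$ has \emph{no drift} in a lamination $X$ if for every non-empty regular lamination $\Lambda\subset X$ and every small enough $\eps>0$ there is $\delta\in(0,\eps)$ such that no immersed $u$-escape $\beta\subset X$ of type $(\eps,\delta)$ satisfies $f^n\beta\subset N_\delta$ for all $n\geq0$.
\end{definition}
Notice that $\delta$ can then be replaced by any smaller positive number.

\begin{theorem}\label{t:crit}
If $f$ and $f^{-1}$ have no drift in a lamination $X$, then $X$ is regular.
\end{theorem}

For the proof we need one preliminary result.

\subsection{Leaves staying near a regular lamination}
\begin{lemma}\label{l:absorb}
Suppose $f$ has no drift in $X$, and let $\Lambda\subset X$ be a non-empty regular lamination.
For every $\eta>0$ there is a neighbourhood of $\Lambda$ such that each leaf $L\subset X$ whose forward iterates all lie in it satisfies $\rho(f^nL)\leq\eta$ for some $n\geq0$.
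\end{lemma}
\begin{proof}
Assume $\eta\leq r$ and put $\eta_1=\phi(\eta/2)$.
Take $\eps$ as in Definition~\ref{d:drift} with $2\eps\leq\phi(\eta_1)$, and $T\geq1$ with $4^{-T}r\leq\eps/2$.
Take $\delta$ as in that definition with $K^T\delta\leq\phi(\eps)$ and $2C\delta\leq\eps$.
We show that $N_\delta$ is the required neighbourhood.

Let $\beta\subset X$ be an immersed center path whose forward iterates lie in $N_\delta$.
\emph{If $\beta$ consists of two consecutive $2\eps$-thin pieces, then $f^T\beta$ is $2\eps$-thin.}
Indeed, extending a bridge at the junction over both pieces, we see from Lemma~\ref{l:comp}(2) that $\beta$ is $\eta_1$-thin.
So a bridge of size at most $\delta$ from $\beta(0)$ to $\Lambda$ extends to a ladder of size at most $r$.
Its image under $f^T$ has $s\leq\eps/2$ and initial size at most $\phi(\eps)$.
As there is no drift, Lemma~\ref{l:persist}(1) gives $u<2\eps$ for this image.

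By induction, if $\beta$ consists of $m$ pieces which are $2\eps$-thin, then $f^{mT}\beta$ is $2\eps$-thin.
By (F4) every center path in $N_\delta$ of length at most $\eps/C$ is $2\eps$-thin.
Since $L$ is compact, there is $m$ such that a fixed $x\in L$ is joined to every other point of $L$ by an immersed path consisting of $m$ such pieces.
Put $n=mT$ and fix a bridge of size at most $\delta$ from $f^nx$ to $\Lambda$.
It extends with size at most $\eta/2$ over the images of all these paths.
Hence $\rho(f^nL)\leq\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}
Suppose $X$ is not regular.
We show that it contains a minimal non-regular lamination, and then that no such lamination exists.

\begin{claim}\label{c:chain}
The intersection $\Lambda$ of a chain of non-regular laminations in $X$ is not regular.
\end{claim}
\begin{proof}
Suppose that $\Lambda$, which is non-empty, is regular.
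Choose $\eps\leq r$ so that Lemma~\ref{l:tube}(2) holds with $r/C$ and $2\eps$ in place of $\eta$ and $\delta$.
Some member $Z$ of the chain lies in any prescribed neighbourhood of $\Lambda$.
By Lemma~\ref{l:absorb} for $f^{\pm1}$ and Lemma~\ref{l:window}, we can choose it so that $\rho(L)\leq2\eps$ for all leaves $L\subset Z$.
We show that $Z$ is regular.

Let $y_k\to x$ in $Z$, let $0<\eta<r$, and take $n$ with $4^n\eta>r$.
For large $k$ the bridge $b=B(y_k,x)$ has size less than $\eta$, and the bridges $f^{\pm n}b$ have size at most $\eps$.
Let $\beta$ be any center path from $y_k$.
By the choice of $\eps$, the path $f^{\pm n}\beta$ is followed within $r/C$ by a center path starting at the end of $f^{\pm n}b$.
So $f^{\pm n}b$ extends over $f^{\pm n}\beta$ to a ladder of size at most $r$.

If the extension of $b$ along $\beta$ reached the size $\eta$, then its image under $f^n$ or under $f^{-n}$ would have size greater than $r$.
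This contradicts Lemma~\ref{l:ladder}(1).
Therefore $L_{y_k}$ lies within $2\eta$ of $L_x$.
Thus $Z$ is regular, a contradiction.
\end{proof}

By Zorn's lemma there is a minimal non-regular lamination $Z\subset X$.
Let $\Lambda$ be the set of points which are not good in $Z$.
By Lemma~\ref{l:good} it is a lamination different from $Z$, so it is regular.
Moreover $Z$ is regular at the points of $Z\setminus\Lambda$.
By Lemma~\ref{l:tube}(1) there are therefore $\eps\in(0,r]$ and points $x_k\in Z$ converging to a point of $\Lambda$, whose leaves $L_k$ satisfy
\begin{equation}\label{e:big}
\rho(L_k)>2\eps.
\end{equation}
Take $\delta$ from Lemma~\ref{l:window}.
Choose $\delta'\leq\delta$ so that Lemma~\ref{l:absorb} holds for $f^{\pm1}$ with $\eta=\delta/2$ and the neighbourhood $N_{\delta'}$.

For each fixed $j$ we have $f^jL_k\subset N_{\delta'}$ when $k$ is large.
Otherwise a subsequence of $f^jL_k$ would have points tending to a good point $y$, and so would converge to $L_y$.
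This is impossible, because $f^jx_k$ tends to $\Lambda$.

\begin{claim}\label{c:ends}
For infinitely many $k$ there is $p\leq0$ such that $\rho(f^pL_k)\leq\delta$ and $f^jL_k\subset N_{\delta'}$ for $p\leq j\leq0$.
\end{claim}
\begin{proof}
If $f^jL_k\subset N_{\delta'}$ for all $j\leq0$, apply Lemma~\ref{l:absorb} to $f^{-1}$.
So assume that for all large $k$ there is a greatest $p_k<0$ with $f^{p_k}L_k\not\subset N_{\delta'}$.
Then $p_k\to-\infty$.

Along a subsequence, points of $f^{p_k}L_k\setminus N_{\delta'}$ converge to a good point $y$, whence $f^{p_k}L_k\to L_y$.
Since $N_{\delta'}$ is closed, $f^jL_y\subset N_{\delta'}$ for all $j\geq1$.
By Lemma~\ref{l:absorb}, $\rho(f^mL_y)\leq\delta/2$ for some $m\geq1$.
Hence $p=p_k+m$ works for all large $k$ in the subsequence.
\end{proof}

Pass to these $k$ and apply the same argument to $f^{-1}$.
We obtain a leaf $L_k$ satisfying the assumptions of Lemma~\ref{l:window}, which contradicts \eqref{e:big}. \qed

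\subsection{Regularity and volume}
The next lemma is due to Epstein \cite{Ep76}. We recall the proof.
It uses two facts about homeomorphisms of a connected manifold.
One with all orbits finite has finite order (Montgomery \cite{Mo}), and one of finite order which fixes a non-empty open set pointwise is the identity (Newman \cite{Ne}).

\begin{lemma}\label{l:newman}
If $M$ is regular, then $W^c$ is uniformly compact.
\end{lemma}
\begin{proof}
Let $\pi:U\to L_x$ be a thin open tubular neighbourhood.
By regularity the union $U'$ of the leaves contained in $U$ is open, and each of these leaves is a finite covering of $L_x$.
Lifting of paths defines an action of $\pi_1(L_x,x)$ with finite orbits on the component $D$ of $x$ in $\pi^{-1}(x)\cap U'$.

The points whose orbits have at most $m$ elements form a closed set, and for some $m$ it has an interior point.
The intersection $\Gamma$ of all subgroups of index at most $m$ has finite index, since $\pi_1(L_x)$ is finitely generated.
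It fixes a non-empty open subset of $D$ pointwise.
By the theorems of Montgomery and Newman it acts trivially on $D$.
So the leaves near $x$ cover $L_x$ with bounded degree and have bounded volume.
It remains to use compactness of $M$.
\end{proof}

\section{Absence of drift}\label{s:drift}
\subsection{Coherent laminations}
\begin{definition}\label{d:coh}
A lamination $X$ is \emph{coherent} if
\begin{enumerate}
\item $W^s(x)\cap W^u(y)\subset X$ for all $x,y\in X$;
\item every ladder of size at most $2r$ over a path in $X$, which ends in $X$ and has $u(0)=0$, satisfies $u\equiv0$; and the same is true for $f^{-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:coh}
The maps $f$ and $f^{-1}$ have no drift in a coherent lamination $X$. Hence $X$ is regular.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $f$.
Let $\Lambda\subset X$ be a non-empty regular lamination and $\eps\leq r$.
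Put $\delta'=\phi(\eps)/K$ and $\delta=\delta'/(3C)$.
Suppose $\beta\subset X$ is a $u$-escape of type $(\eps,\delta)$ whose forward iterates lie in $N_\delta$.
Let $\alpha$ be the end of its ladder and $x=\beta(0)$.

Choose bridges $(f^nx,w_n,a_n)$ of size at most $\delta$ with $a_n\in\Lambda$, and put $x_n=f^{-n}w_n$.
Then $x_n\in X$, $x_n\to x$, and $f^jx_n\in N_{\delta'}$ for $0\leq j\leq n$.
By (F2) there are center paths $\beta_n\to\beta$ starting at $x_n$.
For large $n$ the image under $f$ of the ladder $B(\beta_n(t),\alpha(t))$ satisfies the assumptions of Lemma~\ref{l:persist}(1) with $\delta'$ in place of $\delta$.
Applying part (2) of that lemma repeatedly, we find that an initial piece of $f^n\beta_n$ is a $u$-escape of type $(\eps,\delta')$.

This piece starts at $w_n$.
By Lemma~\ref{l:comp}(1) the bridge $(w_n,w_n,a_n)$ extends over it to a ladder of size at most $3\eps/2$ whose last $u$-leg is at least $\eps/2$.
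This contradicts Definition~\ref{d:coh}(2).
\end{proof}

\subsection{Slow growth of center paths}
For a non-empty regular lamination $\Lambda$ let $\kappa_T(\delta)$ be the supremum of the lengths of $f^T\gamma$ over all immersed center paths $\gamma\subset N_\delta$ of length at most $1$.
Put $\kappa_T=\inf_{\delta>0}\kappa_T(\delta)$.

\begin{lemma}\label{l:growth}
If $\kappa_T\,\nu^T\to0$ as $T\to\infty$ for every such $\Lambda$, then $f$ has no drift in $M$.
\end{lemma}
\begin{proof}
We show that $f^T$ multiplies the number of escapes faster than it can multiply their length.
Put $\eta=\phi(r/4)/(4C)$, take any $\eps\leq\phi(\eta)$, and put $\ell=\eps/(4C)$.
Choose $T$ so large that
\begin{enumerate}
\item[(i)] $4^T\eps>r$ and $4^{-T}r\leq\eta$;
\item[(ii)] the $u$-leg of $B(x,y)$ changes by at most $r/4$ when $x$ and $y$ move by at most $4^{-T}r$;
\item[(iii)] $\eps\nu^{-T}/(2r)-1>(\kappa_T+1)(1+1/\ell)$.
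\end{enumerate}
Then choose $\delta$ with $K^T\delta\leq\eps$, $2\delta\leq\ell$, and $\kappa_T(\delta)\leq\kappa_T+1$.
All escapes below are of type $(\eps,\delta)$.

Every immersed escape has length at least $\ell$.
Indeed, over a shorter path $\beta$ an initial bridge ending at $a$ extends to the ladder $B(\beta(t),a)$ of size at most $2C\ell=\eps/2$, and this extension is unique.

Let $\mathcal E$ be the set of immersed $u$-escapes whose forward iterates all lie in $N_\delta$.
Suppose $\beta\in\mathcal E$.
Apply Lemma~\ref{l:ladder}(2) successively along $f^T\beta$, starting each time with a bridge of size at most $\delta$ to $\Lambda$.
This gives a finite partition $0=t_0<\dots<t_k=1$ such that $f^T\beta$ is $\eps$-thin on every $[t_{i-1},t_i]$ and is an escape on each of them, except possibly the last.

None of these pieces is an $s$-escape.
Otherwise its ladder would pull back to a ladder over a piece of $\beta$ with initial size at most $\eps$ and final size greater than $r$, see (i).
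Since $\beta$ is $\eps$-thin, this contradicts Lemma~\ref{l:comp}(2).
So at least $k-1$ of the pieces belong to $\mathcal E$.

\begin{claim}\label{c:count}
$k\geq\eps\nu^{-T}/(2r)$.
\end{claim}
\begin{proof}
Let $(\beta,w_0,\alpha_0)$ be the escaping ladder over $\beta$.
For $1\leq i\leq k$ extend a bridge of size at most $\delta$ from $\beta(t_i)$ to $\Lambda$ to a ladder $(\beta,w_i,\alpha_i)$ over all of $\beta$.
By Lemma~\ref{l:comp}(2) all these ladders have size at most $\eta$.
Consider the continuous functions
$$g_i(t)=d^u\bigl(f^Tw_{i-1}(t),\,f^Tw_i(t)\bigr),\qquad 1\leq i\leq k.$$
We show that $g_i\leq r$ on $[0,1]$.

The image under $f^T$ of the $i$-th ladder has size at most $\eps$ at $t_i$.
As $f^T\beta$ is $\eps$-thin on $[t_{i-1},t_i]$, this image has size at most $\eta$ at $t_{i-1}$.
The image of the $(i-1)$-th ladder has size at most $\eps$ there.
Hence $g_i(t_{i-1})\leq2\eta$.

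Let $J$ be the component of $t_{i-1}$ in $\{g_i\leq r\}$.
We have $d(f^Tw_j,f^T\alpha_j)\leq4^{-T}r\leq\eta$ for all $j$.
So the ladder $B(f^T\alpha_{i-1}(t),f^T\alpha_i(t))$ is defined for $t\in J$, and its size at $t_{i-1}$ is at most $4C\eta=\phi(r/4)$.
It lies over a path in $\Lambda$, so by Lemma~\ref{l:comp}(2) its size is at most $r/4$.
For $t\in J$ the number $g_i(t)$ is the $u$-leg of $B(f^Tw_{i-1}(t),f^Tw_i(t))$.
By (ii), $g_i\leq r/2$ on $J$. Therefore $J=[0,1]$.

All the points $w_i(1)$ lie in $W^u(\beta(1))$, and consecutive ones are at distance at most $\nu^Tr$ in that leaf.
Since $d^u(\beta(1),w_0(1))=\eps$ and $d^u(\beta(1),w_k(1))\leq\delta\leq\eps/2$, we get $k\nu^Tr\geq\eps/2$.
\end{proof}

Let $\ell_*\geq\ell$ be the infimum of the lengths of the members of $\mathcal E$. Then
$$\Bigl(\frac{\eps\nu^{-T}}{2r}-1\Bigr)\ell_*\leq\len(f^T\beta)\leq(\kappa_T+1)(\len\beta+1)\leq(\kappa_T+1)\Bigl(1+\frac1\ell\Bigr)\len\beta.$$
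Letting $\len\beta\to\ell_*$ we contradict (iii).
Thus $\mathcal E$ is empty.
\end{proof}

\subsection{Foliations by circles}
We use the following theorem of S.~Schreiber \cite{Sch}.
Let $(b_n)$ be a subadditive sequence of continuous functions over a homeomorphism of a compact metric space.
Then $\lim\frac1n\max b_n$ is the supremum of $\lim\frac1n\int b_n\,d\mu$ over ergodic invariant probability measures $\mu$.

\begin{lemma}\label{l:circles}
If $\dim E^c=1$, then $\kappa_T$ grows subexponentially for every non-empty regular lamination $\Lambda$.
\end{lemma}
\begin{proof}
For $x\in\Lambda$ let $m_n(x)$ be the maximal length of $f^n\gamma$, where $\gamma$ is a unit speed path of length $1$ in $L_x$.
Such paths depend continuously in the $C^1$ topology on their initial vectors.
Hence $\kappa_n\leq\max_\Lambda m_n$, and $m_n$ is continuous because $\Lambda$ is regular.
Cutting $f^n\gamma$ into pieces of length at most $1$, we get $m_{n+j}(x)\leq(m_n(x)+1)\,m_j(f^nx)$.
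So $b_n=\log(1+m_n)$ is subadditive.

The lengths of the leaves are bounded away from zero, so $\gamma$ winds around $L_x$ a bounded number of times.
Thus $m_n(x)\leq\mathrm{const}\cdot\len(f^nL_x)$.
Let $\mu$ be an invariant probability measure on $\Lambda$.
By Poincar\'e recurrence, for $\mu$-almost every $x$ the right-hand side is bounded along a subsequence.
By Kingman's theorem $\frac1n\int b_n\,d\mu\to0$.
Therefore $\frac1n\max b_n\to0$.
\end{proof}

\section{The chain recurrent set}\label{s:cr}
Call a lamination $X$ \emph{leaf transitive} if for all non-empty relatively open saturated sets $U,U'\subset X$ the set $f^nU$ meets $U'$ for arbitrarily large $n$.
Call $x\in X$ \emph{generic} if $f^nL_x$ meets every non-empty relatively open subset of $X$ for infinitely many $n>0$ and infinitely many $n<0$.
In a leaf transitive lamination generic points are dense, by Baire's theorem.
If $x$ is generic and $e$ is good in $X$, then by Lemma~\ref{l:good}
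\begin{equation}\label{e:generic}
f^{n_k}L_x\to L_e\qquad\text{for some sequence } n_k\to+\infty.
\end{equation}

\subsection{Decomposition into laminations}
\begin{lemma}\label{l:decomp}
The chain recurrent set is contained in a finite union of leaf transitive laminations satisfying condition {\rm(1)} of Definition~\ref{d:coh}.
\end{lemma}
\begin{proof}
First notice the following:
\begin{enumerate}
\item[$(*)$] if $z_k\to z$ and $z'\in W^u(z)$, then for some $h$ and all large $k$ there are points $z'_k\in W^s(z')\cap W^u_h(L_{z_k})$ converging to $z'$.
\end{enumerate}
Indeed, one can take $z'_k=f^n[f^{-n}z',f^{-n}z_k]$ with a fixed large $n$.

We argue by induction.
Let $R$ be a non-empty compact invariant union of \emph{stable} leaves, and let $S$ be a lamination disjoint from $R$ which contains the $\omega$-limit sets of all points outside $R$.
At the first step $R=M$ and $S=\varnothing$.
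Notice that $R$ is not known to be saturated by center leaves.

Call a non-empty compact invariant set $\Omega\subset R$ \emph{full} if $W^u(L_z)\cap R\subset\Omega$ for all $z\in\Omega$.
The set $R$ is full, so by Zorn's lemma there is a minimal full set $\Omega$.
Let $X$ be the closure of its saturation. It is a lamination, and by $(*)$
\begin{equation}\label{e:full}
W^u(X)\cap R=\Omega.
\end{equation}

\emph{$X$ is leaf transitive.}
Let $U\subset X$ be non-empty, relatively open and saturated.
By Lemma~\ref{l:good} we may assume that its points are good in $X$.
Let $Y\subset X$ be the set of all limits $z=\lim f^{n_k}x_k$, where $n_k\to+\infty$ and the points $x_k\in U$ converge to some $x\in U$.
It suffices to show that $Y$ is dense in $X$.

The set $Y$ is invariant. It is saturated by (F2), because $L_{x_k}\to L_x\subset U$.
Let $z$ be as above and $z'\in W^u(z)\cap R$.
The points $z'_k$ given by $(*)$ for $z_k=f^{n_k}x_k$ lie in $R$, hence in $X$ by \eqref{e:full}.
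The points $f^{-n_k}z'_k$ tend to $L_x$, so $z'\in Y$.
Thus $W^u(Y)\cap R\subset Y$, and by $(*)$ the same holds for $\overline Y$.
Since $U$ meets $\Omega$, the set $\overline Y\cap R$ is non-empty.
It is therefore a full subset of $\Omega$, and by minimality it equals $\Omega$.
Hence $\overline Y=X$.

\emph{$X=\Omega$.}
The set $X\setminus S$ is relatively open and contains $\Omega$, so it contains a good point $e$.
By \eqref{e:generic} the $\omega$-limit set of a generic point meets $L_e$, which is disjoint from $S$.
So generic points lie in $R$.
Hence $X\subset R$, and $X=\Omega$ by \eqref{e:full}.

Since $R$ is a union of stable leaves, \eqref{e:full} gives condition (1) of Definition~\ref{d:coh} for $\Omega$.
Moreover, if $y\in R$ is within $r$ of $z\in\Omega$, then $[y,z]\in\Omega$, whence $y\in W^s_{Cr}(\Omega)$.
Thus $\Omega$ is an attractor of $f|_R$ with relatively open basin $W^s(\Omega)$.
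Replace $R$ by $R\setminus W^s(\Omega)$ and $S$ by $S\cup\Omega$, and repeat.
The new set $R$ is at distance at least $r$ from $\Omega$, so $R$ becomes empty after finitely many steps.

Every chain recurrence class is internally chain transitive.
So if it lies in $R$, it lies either in the attractor $\Omega$ or outside its basin, see \cite{Co}.
Hence each class lies in one of the laminations constructed.
\end{proof}

\begin{lemma}\label{l:piececoh}
A leaf transitive lamination $\Omega$ satisfying condition {\rm(1)} of Definition~\ref{d:coh} is coherent.
\end{lemma}
\begin{proof}
By symmetry it suffices to check condition (2) for $f$.
Let $(\beta,w,\alpha)$ be a ladder with $\beta,\alpha\subset\Omega$ and $u(0)=0$.
Put $x=\alpha(0)$ and $y=\beta(0)\in W^s(x)$.

First let $x$ be generic, and take $e$ and $n_k$ as in \eqref{e:generic}.
As $d(f^nx,f^ny)\to0$ and all points of $L_e$ are good, we also have $f^{n_k}L_y\to L_e$.
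Apply Lemma~\ref{l:tube}(2) to the regular set $L_e$.
For large $k$ it gives a center path from $f^{n_k}x$ which follows $f^{n_k}\beta$ within $r/C$.
The corresponding ladder has size at most $r$ and the same initial bridge as the image of ours under $f^{n_k}$.
By Lemma~\ref{l:ladder} they coincide.
Hence $u\leq4^{-n_k}r$ for all large $k$, that is, $u\equiv0$.

Now let $x$ be arbitrary and the size be at most $2r$.
Take generic points $x_k\to x$ and put $y_k=[x_k,y]$.
Then $y_k\in\Omega\cap W^s(x_k)$ and $y_k\to y$.
By (F2) there are center paths $\alpha_k\to\alpha$ and $\beta_k\to\beta$ starting at $x_k$ and $y_k$.
The ladders $B(\beta_k(t),\alpha_k(t))$ start with $u=0$, so they have $u\equiv0$ by the first case.
They converge to the given ladder.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cr}}
Let $\Omega$ be one of the laminations of Lemma~\ref{l:decomp}.
It is coherent and regular by Lemmas~\ref{l:piececoh} and~\ref{l:coh}.
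We have to bound the volume of its leaves.
Put $\eta=r/C$, and take $\delta>0$ such that $C\delta\leq\phi(\eta)$, where $\phi$ is given by Lemma~\ref{l:comp} for $\Lambda=\Omega$, both for $f$ and for $f^{-1}$.

By Lemma~\ref{l:good} there are non-empty relatively open saturated sets $U',U\subset\Omega$ such that $\overline{U'}\subset U$ and the volume is bounded on $U$.
Fix $n_0$ so that $U$ contains all points of $\Omega$ within $4^{-n_0}C\delta$ of $U'$.
By leaf transitivity and compactness there is $n_1$ such that every $b\in\Omega$ is within $\delta$ of a point $z\in f^nU'$ with $n_0\leq n\leq n_1$.
Then $[b,z]\in W^s_{C\delta}(b)\cap f^nU$.
The same argument applies to $f^{-1}$.
So there are leaves $L_1,L_2\subset\Omega$, of volume bounded independently of $b$, which meet $W^s_{C\delta}(b)$ and $W^u_{C\delta}(b)$ respectively.

Extend the corresponding bridges over paths in $L_b$.
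By Lemma~\ref{l:comp}(2) and coherence, for every $x\in L_b$ we can choose
$$x_1\in L_1\cap W^s_\eta(x),\qquad x_2\in L_2\cap W^u_\eta(x).$$
Suppose $x,y\in L_b$ and $d^c(x_i,y_i)\leq\eta$ for $i=1,2$.
The ladder $B(\cdot,x)$ over a shortest center path from $x_1$ to $y_1$ has size at most $2r$ and starts with $u=0$.
By coherence $y_1\in W^s_{2r}(c_1)$ for some $c_1\in W^c_{2r}(x)$, whence $y\in W^s_{3r}(c_1)$.
Similarly $y\in W^u_{3r}(c_2)$ for some $c_2\in W^c_{2r}(x)$.
By (F4) the bridges $(y,y,c_1)$ and $(y,c_2,c_2)$ are both equal to $B(y,x)$.
So $y=c_1\in W^c_{2r}(x)$.

Consequently, if $L_i$ is covered by $m_i$ center balls of radius $\eta/2$, then $L_b$ is covered by $m_1m_2$ center balls of radius $2r$.
By (F3) the volume is bounded on $\Omega$. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Case (c) is contained in Theorem~\ref{t:cr}.
In the other cases, by Lemma~\ref{l:newman}, it suffices to show that $M$ is regular.

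In case (a) put $\mu=\|Df|_{E^c}\|$.
Then $\kappa_T\leq\mu^T$ and $\mu\nu<1$.
In case (b) Lemma~\ref{l:circles} gives $\kappa_T\nu^T\to0$ as well.
Both assumptions also hold for $f^{-1}$.
So by Lemma~\ref{l:growth} neither $f$ nor $f^{-1}$ has drift in $M$, and Theorem~\ref{t:crit} applies.

In case (d) consider a ladder $(\beta,w,\alpha)$ of size at most $2r$ with $u(t_0)=0$.
Then $\beta$ lies in the center-stable leaf of $\alpha(t_0)$, and $W^s_{3r}(W^c_{3r}(\alpha(t_0)))$ is a neighbourhood of $\beta(t_0)$ in that leaf.
By (F4) we get $u(t)=0$ for $t$ near $t_0$.
So the zero set of $u$ is open and closed.
The same holds for $f^{-1}$.
Thus $M$ is a coherent lamination, and it is regular by Lemma~\ref{l:coh}. \qed

\begin{thebibliography}{99}
\bibitem{BB} D.~Bohnet and C.~Bonatti, \emph{Partially hyperbolic diffeomorphisms with a uniformly compact center foliation: the quotient dynamics}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1210.2835.
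\bibitem{Br} M.~Brin, \emph{On dynamical coherence}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 395--401.
\bibitem{Ca1} P.~D.~Carrasco, \emph{Compact dynamical foliations}, Ergodic Theory Dynam. Systems \textbf{35} (2015); arXiv:1105.0052.
\bibitem{Ca2} P.~D.~Carrasco, \emph{Normally hyperbolic circle foliations}, arXiv:1406.5259.
\bibitem{Co} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. \textbf{38}, Amer. Math. Soc., 1978.
\bibitem{DM} V.~De~Martino and S.~Martinchich, \emph{Codimension one compact center foliations are uniformly compact}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1809.02355.
\bibitem{Ep72} D.~B.~A.~Epstein, \emph{Periodic flows on three-manifolds}, Ann. of Math. \textbf{95} (1972), 66--82.
\bibitem{Ep76} D.~B.~A.~Epstein, \emph{Foliations with all leaves compact}, Ann. Inst. Fourier \textbf{26} (1976), 265--282.
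\bibitem{EV} D.~B.~A.~Epstein and E.~Vogt, \emph{A counterexample to the periodic orbit conjecture in codimension 3}, Ann. of Math. \textbf{108} (1978), 539--552.
\bibitem{Go} A.~Gogolev, \emph{Partially hyperbolic diffeomorphisms with compact center foliations}, J. Mod. Dyn. \textbf{5} (2011); arXiv:1104.5464.
\bibitem{HPS} M.~Hirsch, C.~Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. \textbf{583}, Springer, 1977.
\bibitem{Ma} S.~Maksymenko, \emph{Image of a shift map along the orbits of a flow}, arXiv:0902.2418.
\bibitem{Mo} D.~Montgomery, \emph{Pointwise periodic homeomorphisms}, Amer. J. Math. \textbf{59} (1937), 118--120.
\bibitem{Ne} M.~H.~A.~Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931), 1--8.
\bibitem{HHU} F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, and R.~Ures, \emph{A survey of partially hyperbolic dynamics}, Fields Inst. Commun. \textbf{51} (2007), 35--87.
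\bibitem{Sch} S.~J.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations \textbf{148} (1998), 334--350.
\bibitem{Su} D.~Sullivan, \emph{A counterexample to the periodic orbit conjecture}, Publ. Math. IH\'ES \textbf{46} (1976), 5--14.
\end{thebibliography}

\end{document}
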